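\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage{algorithmic}

\newcommand{\calC}{\mathcal{C}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}{Definition}
\theoremstyle{definition}
\newtheorem{example}{Example}

\title{Individual Stability on Forests via Fixed Thresholds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Igarashi and Elkind proved that if the coalitions of a hedonic game must be connected in a given forest,
then an individually stable partition exists and can be found in polynomial time from preference queries.
We give a short, self-contained proof of this theorem. Each player fixes a threshold once, and coalitions
grow for as long as all thresholds are met, even if this hurts some of their members. Stability then follows
in one paragraph, which uses neither induction nor any property of the graph. The same argument handles
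deviations by groups of bounded size.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}
\noindent
In a {\em hedonic game}~\cite{DG,BKS,BJ}, players split into coalitions, and each player cares only about who is
in her own coalition. A partition is {\em individually stable} if nobody can gain by leaving to be alone, or by moving
to a coalition none of whose members objects. Following Myerson~\cite{Myerson}, one can model limited communication
by placing the players on a graph and allowing only connected coalitions.

Acyclic graphs are special in this model. Demange~\cite{Demange} showed that they guarantee a nonempty core.
Igarashi and Elkind~\cite{IE} showed that a core stable partition is NP-hard to find even on a star, whereas an
individually stable partition can be found in polynomial time on every forest, for arbitrary preferences.
The latter result is the subject of this paper.

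\smallskip

\noindent{\bf Our contribution\ }
We give a simpler proof of \cite[Theorem~1]{IE}, with the same hypotheses and the same bound of $O(n^4)$ queries
for $n$ players.

The algorithm of~\cite{IE} builds coalitions by imitating deviations: a newcomer is admitted only if no current member
loses. It constructs a partition of every rooted subtree, and these partitions are shown to be stable by induction
on height. The inductive step first splits into cases according to the positions of the deviator and of her target.
If she is in the top coalition, it splits again according to how she got there: as the root, as a member of a child's
coalition, or as a later arrival.

We change the admission rule. Each player chooses a {\em threshold} before her coalition starts to grow,
and from then on she objects only to coalitions that she ranks below it. Thus all coalitions are judged by one
fixed test, and it no longer matters how or when a player entered. A deviation would create a coalition that passes
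this test, and a single comparison of two indices shows that the algorithm cannot have overlooked it
(Lemma~\ref{lem:stable}). The partitions of subtrees, the induction on their stability, and the case analysis inside
that induction all disappear. Acyclicity is needed only to select a partition from the coalitions we have built
(Lemma~\ref{lem:cover}), and that step does not involve preferences.

\smallskip

\noindent{\bf Related work\ }
The plan of computing guarantee levels from the leaves upwards, and then selecting coalitions from the root downwards,
is due to Demange~\cite{Demange}. Our thresholds are a variant of her guarantee levels, and Lemma~\ref{lem:cover}
is her selection step. She optimizes over all connected coalitions, of which there may be exponentially many.
The two moves that replace this optimization, namely joining a child's coalition and then adding players one at a time,
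are due to Igarashi and Elkind~\cite{IE}. What we add is to freeze the threshold between the two moves and to use it
in place of the members' veto. Existence alone also follows from Demange's theorem by a tie-breaking argument
\cite[Theorem~7]{IE}, but that route gives no polynomial bound.

Igarashi, Bredereck, Peters and Elkind~\cite{IBPE} adapt the algorithms of \cite{Demange} and \cite{IE} to group
activity selection. Igarashi, Sliwinski and Zick~\cite{ISZ} run Demange's procedure on a random sample of coalitions to
obtain a probabilistic form of core stability. Fanelli et al.~\cite{FGIM} show that individually stable dynamics can
cycle even on paths and stars, so one cannot prove the theorem just by letting the players deviate in arbitrary order.

\section{Preliminaries}\label{sec:prelim}

\noindent{\bf Hedonic games\ }
Let $N$ be a set of $n$ players; its nonempty subsets are called {\em coalitions}. In a {\em hedonic game}, each player $i$
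ranks the coalitions containing her by a complete and transitive relation $\succeq_i$, whose strict part is $\succ_i$.
Ties are allowed. For a partition $\pi$ of $N$, we write $\pi(i)$ for the part containing $i$.
We abbreviate $X\cup\{i\}$ to $X+i$. Preferences are given by an {\em oracle}, which compares two coalitions on behalf of
a common member in unit time.

\smallskip

\noindent{\bf Forests\ }
Given a forest on $N$, we root each component arbitrarily and number the players $1,\dots,n$ in order of nonincreasing
depth, so that children precede their parents. We will use one fact about a nonempty connected set $X$:
\begin{equation}\label{eq:top}
\text{every member of $X$ other than $\max X$ has her parent in $X$.}
\end{equation}
Indeed, $X$ spans $|X|-1$ edges, each joining a member to her parent. So exactly one member has no parent in $X$,
and $\max X$ is such a member.

\section{The Model}\label{sec:model}
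\noindent
We work in the model of~\cite{IE}.

\begin{definition}
A {\em hedonic graph game} consists of a hedonic game together with an undirected graph $(N,L)$ on its players.
A coalition is {\em feasible} if it induces a connected subgraph, and a partition is {\em feasible} if all its parts are.
\end{definition}

\begin{definition}
Let $\pi$ be a feasible partition, let $X\in\pi\cup\{\emptyset\}$, and let $j\notin X$. Player $j$ has an
{\em IS-deviation} to $X$ if $X+j$ is feasible, $X+j\succ_j\pi(j)$, and $X+j\succeq_h X$ for all $h\in X$.
If there is no IS-deviation, $\pi$ is {\em individually stable}.
\end{definition}

\noindent
As in~\cite{IE}, a player may deviate even if this disconnects the coalition that she leaves.

\section{Individual Stability}\label{sec:IS}

\begin{theorem}[Igarashi and Elkind~\cite{IE}]\label{thm:IS}
Every hedonic graph game on a forest has an individually stable feasible partition. Such a partition can be found
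in time polynomial in $n$, using $O(n^4)$ oracle queries.
\end{theorem}

\begin{proof}
Number the players as in Section~\ref{sec:prelim}. Each player $i$ in turn receives two coalitions whose largest
member is $i$: her {\em threshold} $A_i$ and her {\em proposal} $B_i$. A coalition $X$ {\em satisfies} a member $j$
if $X\succeq_j A_j$. It is {\em good} if it is feasible and satisfies all its members.

Player $i$ takes as her threshold the best coalition that she can get by staying alone, or by joining an earlier
proposal while keeping its members satisfied. She then adds earlier players to this coalition for as long as it
stays good. Algorithm~\ref{alg} gives the details.

\begin{algorithm}[ht]
\caption{Thresholds and proposals}\label{alg}
\begin{algorithmic}[1]
\FOR{$i=1,\dots,n$}
\STATE\label{line:options} let $\calC_i$ consist of $\{i\}$ and of all feasible coalitions $B_k+i$, $k<i$, that satisfy every member of $B_k$
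\STATE\label{line:threshold} let $A_i$ be a coalition in $\calC_i$ that $i$ likes best
\STATE $B_i\leftarrow A_i$
\WHILE{$B_i+j$ is good for some $j<i$ with $j\notin B_i$}
\STATE $B_i\leftarrow B_i+j$
\ENDWHILE
\ENDFOR
\end{algorithmic}
\end{algorithm}

The algorithm consults only thresholds that have already been chosen, and it never changes them.
The coalition $A_i$ is good and has largest member $i$, and the {\bf while} loop preserves both properties. Hence
\[
B_i\text{ is good and }\max B_i=i\qquad\text{for every }i\in N.
\]

\begin{lemma}\label{lem:stable}
Every partition $\pi$ of $N$ into proposals is individually stable.
\end{lemma}

\begin{proof}
Suppose that $j$ has an IS-deviation to $X$. Since proposals are good, $X+j\succ_j\pi(j)\succeq_j A_j$, and so
$X+j\notin\calC_j$ by Line~\ref{line:threshold}. In particular $X\ne\emptyset$, so $X=B_k$ for some $k\neq j$.
Every $h\in B_k$ has $B_k+j\succeq_h B_k\succeq_h A_h$. Thus $B_k+j$ is good.
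If $k<j$, this puts $B_k+j$ in $\calC_j$. If $k>j$, the {\bf while} loop of player $k$ could not have stopped at $B_k$.
Either way we have a contradiction.
\end{proof}

\begin{lemma}\label{lem:cover}
Let $B_1,\dots,B_n$ be feasible coalitions with $\max B_i=i$. Repeatedly selecting $B_i$ for the largest
player $i$ not yet covered produces a partition of $N$.
\end{lemma}

\begin{proof}
When $B_i$ is selected, the parent of $i$, if any, is larger than $i$ and hence already covered.
By~\eqref{eq:top}, the set of covered players therefore remains closed under taking parents.
Also by~\eqref{eq:top}, following parents from any member of $B_i$ leads to $i$. As $i$ was uncovered, so was all of $B_i$.
The selected coalitions are thus disjoint, and after at most $n$ steps they cover $N$.
\end{proof}

The two lemmas yield an individually stable feasible partition. For the running time, note that a coalition can be
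tested for feasibility, and against the thresholds of its members, with $O(n)$ steps and queries.
For each player, Lines~\ref{line:options} and~\ref{line:threshold} take at most $n$ tests and $n$ further queries.
The condition of the {\bf while} loop is evaluated at most $n$ times, with at most $n$ tests each time.
The total is $O(n^4)$, which dominates the cost of numbering the players and selecting the partition.
\end{proof}

The next example shows that the two admission rules can lead to different outcomes.

\begin{example}
Let the root $3$ have children $1$ and $2$, and let the feasible coalitions be ranked as follows:
\begin{align*}
1:&\quad \{1,3\}\succ_1\{1,2,3\}\succ_1\{1\},\\
2:&\quad \{1,2,3\}\succ_2\{2\}\succ_2\{2,3\},\\
3:&\quad \{1,2,3\}\succ_3\{1,3\}\succ_3\{3\}\succ_3\{2,3\}.
\end{align*}
The thresholds are $A_1=\{1\}$, $A_2=\{2\}$ and $A_3=\{1,3\}$. Adding player $2$ to $\{1,3\}$ hurts player $1$ but
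leaves her satisfied, so we output $\{\{1,2,3\}\}$. In the algorithm of~\cite{IE}, player $1$ vetoes this step,
and the output is $\{\{1,3\},\{2\}\}$. Both partitions are individually stable.
\end{example}

\section{Group Deviations}\label{sec:groups}
\noindent
The proof of Theorem~\ref{thm:IS} is complete; we now record a by-product. Given a feasible partition $\pi$, a
{\em $q$-deviation} consists of a set $X\in\pi\cup\{\emptyset\}$ and a nonempty set $S\subseteq N\setminus X$ of at most $q$
players such that $X\cup S$ is feasible, $X\cup S\succ_j\pi(j)$ for all $j\in S$, and $X\cup S\succeq_h X$ for all $h\in X$.
The $1$-deviations are the IS-deviations, and $\pi$ is {\em core stable} if it has no $n$-deviation with $X=\emptyset$.

\begin{theorem}\label{thm:groups}
For every $q\ge1$, every hedonic graph game on a forest has a feasible partition with no $q$-deviation,
and one can be found in time $n^{O(q)}$.
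\end{theorem}

\begin{proof}
Put $B_0=\emptyset$ and make two changes to Algorithm~\ref{alg}. Let $\calC_i$ consist of the feasible coalitions
$B_k\cup S$, with $0\le k<i$, $|S|\le q$ and $\max S=i$, that satisfy all their members other than $i$;
this includes $\{i\}$. Let the {\bf while} loop add any nonempty set $S\subseteq\{1,\dots,i-1\}\setminus B_i$ of at most
$q$ players for which $B_i\cup S$ is good. The running time is $n^{O(q)}$. Each $B_i$ with $i\ge1$ is again good
with largest member $i$, so Lemma~\ref{lem:cover} gives a partition $\pi$ into proposals.

Suppose that $B_k$ and $S$ form a $q$-deviation, where $k\ge0$, and let $j=\max S$. Then $j\ne k$, the coalition
$B_k\cup S$ is good, and $B_k\cup S\succ_j A_j$. If $k<j$, this coalition lies in $\calC_j$, contrary to the choice
of $A_j$. If $k>j$, the {\bf while} loop of player $k$ could not have stopped at $B_k$.
\end{proof}

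Taking $q=n$ recovers the existence of a partition that is both core stable and individually stable
\cite[Theorem~7]{IE}.

\section{Conclusions and Future Work}
\noindent
Replacing vetoes by fixed thresholds splits the theorem of Igarashi and Elkind into two short, independent
statements, one about preferences and one about forests. The hypothesis on the graph cannot be weakened, because every
graph with a cycle carries a game without an individually stable feasible partition \cite[Proposition~4]{IE}.
We have not improved the bound of $O(n^4)$ queries, and we leave open whether it is optimal.

\end{document}
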